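# Projective planes and the central spectral gap: average degree and stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Zhang showed that incidence graphs of projective planes maximize the adjacency spectral gap around 0 under a maximum-degree condition, and the normalized Laplacian gap around 1 under a minimum-degree condition. We prove both bounds in terms of the average degree. For large $d$ we also determine all connected graphs of minimum degree at least $d$ whose normalized gap exceeds $\sqrt{d-2}/d$: they are the incidence graphs of the planes of orders $d-1$ and $d$. As consequences, we prove the bipartite case of a conjecture of Acharya, Jiang and Zhang, and answer the minimum-degree part of a question of Guo and Zhang for infinitely many $d$.

## 1. Introduction

Graphs are finite and simple. We write $A$ and $D$ for the adjacency and degree matrices, $d_u$ for the degree of $u$, and $\lambda_{uv}$ for the number of common neighbours of $u$ and $v$. The minimum, average and maximum degrees are $\delta,\bar d,\Delta$.

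Let $g_A(G)$ be the least absolute value of an eigenvalue of $A$. If $\delta\ge1$, let $g_L(G)$ be the least absolute value of an eigenvalue of
$$S=D^{-1/2}AD^{-1/2}.$$
Thus $g_L$ is the distance from 1 to the normalized Laplacian spectrum. Recall that $\|S\|\le 1$.

Let $\mathcal P_q$ be the possibly empty set of incidence graphs of projective planes of order $q$. Its members are $(q+1)$-regular, with $g_A=\sqrt q$ and $g_L=\sqrt q/(q+1)$.

### Previous results

Guo and Zhang [5] proved the following for connected graphs and integers $d\ge3$.

* **(A)** If $\Delta\le d$, then $G\in\mathcal P_{d-1}$ or $g_A\le\sqrt{d-2}$. The bipartite case, which is essentially equivalent, is due to Mohar and Tayfeh-Rezaie [9].
* **(B)** If $\delta\ge d$, then $g_L\le\sqrt{d-1}/d$, with equality exactly when $G\in\mathcal P_{d-1}$.

For graphs outside $\mathcal P_{d-1}$, they lowered the bound in (B) to $\sqrt{d-2}/d$ only in the $d$-regular case.

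The HL-index $R(G)$ is the largest absolute value of a median adjacency eigenvalue. We have $g_A\le R$, with equality for bipartite graphs. The known bound in terms of average degree alone is $R\le\sqrt{\bar d}$, due to Mohar [8]. Acharya, Jiang and Zhang [2] conjecture that $R\le\sqrt{d-1}$ whenever $\bar d\le d$, for every real $d\ge2$.

More is known when $\Delta\le d$. Then $R\le\sqrt{d-1}$ if $G$ is triangle-free or $d\ge75$ [2]. The same bound holds if $d-1$ is a perfect square, and in that case the lower bound on the median eigenvalues needs only $\bar d\le d$ [2]. The case $\Delta\le3$ is settled in [1]. Chen, Wang and Zhang [4] proved $R\le\sqrt{d-2}$ for triangle-free graphs with both $\Delta\le d$ and $\bar d\le(d-2)(d^2-2d+2)/(d^2-3d+5)$.

### New results

First, all of (A) holds with no restriction on the maximum degree.

**Theorem 1.** *Let $d\ge3$ be an integer and let $G$ be connected with $\bar d\le d$. Then $G\in\mathcal P_{d-1}$ or $g_A(G)\le\sqrt{d-2}$.*

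It follows that $g_A\le\sqrt{d-1}$ for every real $d\ge2$ and every graph with $\bar d\le d$. Indeed, apply Theorem 1 with the integer $\max(3,\lceil d\rceil)$ to a component of least average degree. This proves the conjecture of [2] for bipartite graphs.

Second, the bound in (B) holds with the average degree in place of the minimum degree.

**Theorem 2.** *Let $G$ be connected, with $\delta\ge3$ or $\bar d\ge16$. Then*
$$g_L(G)\le\frac{\sqrt{\bar d-1}}{\bar d},$$
*with equality if and only if $G$ is the incidence graph of a projective plane.*

Since $\sqrt{x-1}/x$ decreases for $x\ge2$, this contains (B) for every $d\ge3$ and gives a strictly smaller bound for every nonregular graph covered by (B).

The hypothesis $\bar d\ge3$ alone would not suffice. Attach $m$ pendant triangles to each vertex of $K_5$. Then $\bar d>3$, and $S$ is within $O(1/m)$ in norm of the corresponding matrix of five disjoint friendship graphs. Friendship graphs have $g_L=1/2$ [6], so here $g_L\to1/2>\sqrt2/3$.

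Third, we obtain the normalized counterpart of the bound $\sqrt{d-2}$ without assuming regularity.

**Theorem 3.** *There is an absolute constant $d_0$ such that, for every integer $d\ge d_0$ and every connected graph with $\delta\ge d$,*
$$g_L(G)>\frac{\sqrt{d-2}}d\quad\Longleftrightarrow\quad G\in\mathcal P_{d-1}\cup\mathcal P_d .$$
*In particular, if $G\notin\mathcal P_{d-1}$, then $g_L(G)\le\sqrt d/(d+1)$, with equality exactly when $G\in\mathcal P_d$.*

We do not compute $d_0$. Some restriction on $d$ is necessary: for $d=3$, the biplane with block size 4 is a further exception, as noted in [5].

Question 1 of [5] asks, among other things, for the supremum of $g_L$ over connected graphs with $\delta\ge d$ when no plane of order $d-1$ exists.

**Corollary 4.** *If $d\ge d_0$ is a prime power and there is no plane of order $d-1$, this supremum is $\sqrt d/(d+1)$, attained exactly on $\mathcal P_d$. This applies to every prime $d\ge d_0$ with $d\equiv7\pmod 8$.*

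Indeed, for such a prime $d-1\equiv6\pmod8$ is not a sum of two squares, so the Bruck–Ryser theorem [3] excludes order $d-1$. For these $d$, the extremal graphs do not come from designs of block size $d$, contrary to the conjecture following that question.

### Reduction to regularity

From (A) we use only the regular case:

**(R)** *A connected $k$-regular graph with $k\ge3$ and $g_A^2>k-2$ belongs to $\mathcal P_{k-1}$.*

Each proof below shows that a large gap forces regularity. For this purpose a connected nonbipartite graph may be replaced by its bipartite double cover, which is connected and has the same degree distribution, $g_A$ and $g_L$. A bipartite graph with nonsingular $A$ has sides of equal size.

## 2. Proof of Theorem 1

The *components* of a symmetric matrix are those of the graph formed by its nonzero off-diagonal entries. We use the following theorem of McKee and Yatsyna [7]: *a connected positive definite integer symmetric matrix of order $r$ has trace at least $2r-1$.*

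Suppose that $g_A^2>d-2$. By (R), it suffices to show that $G$ is $d$-regular. We may assume that $G$ is bipartite, with $n$ vertices on each side.

The matrix $A^2-(d-2)I$ is positive definite. Its diagonal gives $\delta\ge d-1$, and its $2\times2$ principal minors give:

* **(a)** two vertices of degree $d-1$ have no common neighbour;
* **(b)** two vertices of degree at most $d$ have at most one common neighbour.

If no vertex has degree $d-1$, then $\bar d\le d$ forces $d$-regularity. So suppose that $d_u=d-1$. Call the vertices on the side of $u$ *points*, and regard the others as *lines*, that is, as sets of points.

Let $M$ be the restriction of $A^2-(d-2)I$ to the points. It is connected, $\operatorname{tr}M\le2n$, and $M_{uu}=1$. The Schur complement
$$M'_{vw}=M_{vw}-\lambda_{uv}\lambda_{uw}\qquad(v,w\ne u)$$
is integral and positive definite. Suppose it has $m$ components. Applying the trace bound to each gives
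$$2n\ge\operatorname{tr}M\ge1+\sum_{v\ne u}\lambda_{uv}^2+2(n-1)-m.$$
Thus $\sum_{v\neq u}\lambda_{uv}^2\le m+1$.

Since $M$ is connected, every component of $M'$ meets $X=\{v\ne u:\lambda_{uv}\ge1\}$. It follows that $\lambda_{uv}=1$ for all $v\in X$, and that at most one pair of points of $X$ lies in a common component. If this pair exists, call it and its two points *special*. For $v,w$ in different components,
$$\lambda_{vw}=\lambda_{uv}\lambda_{uw}.\tag{1}$$
The lines $l_1,\dots,l_{d-1}$ through $u$ partition $X$ into the nonempty sets $X_i=l_i\setminus\{u\}$.

Let $v\in X_i$ be nonspecial and let $w\in X_j$ with $j\ne i$. By (1), there is a unique line $vw$ through both, and it does not contain $u$. Any other point on it is in a different component from at least one of $v,w$, so it belongs to $X$ by (1). If the line contains two points of the same $X_k$, these lie on two common lines and so form the special pair. Since every line has at least $d-1$ points, we conclude:

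* **(c)** the line $vw$ has exactly one point in each $X_k$, unless the special pair lies both on $vw$ and in a single $X_k$. In either case $vw$ has at most $d$ points.

*Case 1: there is a nonspecial $v\in X_i$ such that no $X_j$ with $j\ne i$ contains the special pair.* Fix $j\ne i$ and let $w\in X_j$. The exception in (c) cannot occur. If it did, the special pair would lie in $X_i$, and $v$ would share two lines with a special point, contrary to (1).

So the lines $vw$, for $w\in X_j$, are distinct and have size $d-1$. By (a), $X_j$ consists of a single point $w$. Then $l_j$ has two points, so $d=3$. The distinct lines $l_j$ and $vw$ both have size $d-1$ and meet in $w$, contradicting (a).

*Case 2: there is no such $v$.* Then the special pair $\{\alpha,\beta\}$ exists, and it equals either $X$ or some $X_i$.

If it equals $X$, then $d=3$ and the two lines through $u$ contradict (a). Otherwise, say $X_1=\{\alpha,\beta\}$, and take $v\in X_2$. The line $l_1$ has $3\le d$ points. By (b) and (c), neither $v\alpha$ nor $v\beta$ contains both special points. They are therefore distinct lines of size $d-1$ through $v$, contradicting (a). ∎

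**Remark.** Nonregular graphs can attain the bound $\sqrt{d-2}$. Let $F$ be the incidence matrix of the Fano plane and $J$ the all-ones matrix of order 7. For the biadjacency matrix
$$B=\begin{pmatrix}J-F^{T}&I\\ I&F\end{pmatrix}\quad\text{we have}\quad BB^T=3I+\begin{pmatrix}2J&J\\J&J\end{pmatrix}.$$
This graph has $\bar d=9/2$ and $g_A=\sqrt3$, so it attains the bound for $d=5$. It also shows that Theorem 1 needs $d$ to be an integer.

## 3. Proof of Theorem 2

Theorem 2 follows from (R) and the next proposition, applied with $d=\bar d$.

**Proposition 5.** *Let $d\ge3$ be real. Let $G$ be a graph without isolated vertices, not necessarily connected, with $\bar d\ge d$ and $g_L^2\ge(d-1)/d^2$. If $\delta\ge3$ or $d\ge16$, then $G$ is $d$-regular.*

Put $a=1/d$, $\gamma=a(1-a)$ and $T=S^2-\gamma I$, so that $T\succeq0$. Define $s_{uw}=1/(d_ud_w)$ for each edge $uw$, and
$$x_u=(S^2)_{uu}=\sum_{w\sim u}s_{uw},\qquad p_u=T_{uu}=x_u-\gamma\ge0.$$
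Thus $x_u$ is the average of $1/d_w$ over the neighbours $w$ of $u$. Since $T-STS=T(I-S^2)\succeq0$,
$$p_u\ge(STS)_{uu}.\tag{2}$$
Call $u$ *deficient* if $x_u<a$.

### 3.1 A local inequality

**Lemma 6.** *Let $u$ be deficient, and put $x=x_u$ and $z=a-x$. Then $u$ has a neighbour $w$ such that $s=s_{uw}$ and $t=p_w/s$ satisfy $a/2<s<a$, $0\le t<1$, and*
$$z(1-a-x)\le(1-t)\,x(2s-x),\tag{3}$$
$$z(1-a-2x)\le(1-t)\,x(2s-a).\tag{4}$$

*Proof.* Note that $x^2-p_u=z(1-a-x)>0$. Distinct neighbours $w,w'$ of $u$ satisfy $T_{ww'}\ge S_{wu}S_{uw'}$. If this also held whenever $w=w'$, then (2) would give $p_u\ge x^2$. Hence some neighbour $w$ has $p_w=ts$ with $0\le t<1$.

We have $(ST)_{uw}\ge\sqrt s\,(ts+x-s)\ge0$. By Cauchy–Schwarz for the form $T$, and by (2),
$$(ST)_{uw}^2\le(STS)_{uu}T_{ww}\le p_u\,ts.$$
Thus $tp_u\ge(ts+x-s)^2$. If $t>0$, it follows that
$$x^2-p_u\le(1-t)\Big(s^2-\frac{(x-s)^2}t\Big)\le(1-t)\,x(2s-x).$$
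If $t=0$, then $x=s$, and $x^2-p_u\le x^2=x(2s-x)$. This proves (3).

Substituting $2s-x=(2s-a)+z$ gives (4). The left side of (4) is positive because $x<a\le1/3$, so $s>a/2$. Finally, $s\le x<a$. ∎

Since $x_u<a$, there is only one neighbour $w$ with $s_{uw}>a/2$. Call it the *partner* of $u$.

### 3.2 A global inequality

Let $\omega(k)=(1-ak)^2/k$. The vector $f_v=\sqrt{d_v}\,(1/d_v-a)$ satisfies $(Sf)_v=\sqrt{d_v}\,(x_v-a)$. Hence
$$\gamma\sum_v\omega(d_v)\le\sum_vd_v(x_v-a)^2.$$
Also $\sum_vd_v(x_v-a)=|V|(1-a\bar d)\le0$. If $\mu\ge a$ and $x_v\le\mu$ for all $v$, we obtain
$$\gamma\sum_v\omega(d_v)\le\sum_vd_v(a-x_v)(\mu-x_v)\le\sum_{u\text{ deficient}}c_u,\tag{5}$$
where $c_u=d_u(a-x_u)(\mu-x_u)$.

If no vertex is deficient, (5) shows that $G$ is $d$-regular. Otherwise, give each vertex $v$ the *budget* $\gamma\omega(d_v)$. We will contradict (5) by showing that the total budget strictly exceeds the total of the *costs* $c_u$.

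If $w$ is the partner of at least one vertex, then
$$\sum_{u\text{ with partner }w}(s_{uw}-p_w)\le x_w-p_w=\gamma.$$
So $w$ can afford to pay $(s_{uw}-p_w)\,\omega(d_w)$ to each such $u$. In the notation of Lemma 6, with $k=d_u$ and $\ell=d_w$, this payment equals
$$k(1-t)\,s^2(1-a\ell)^2=k(1-t)(s-a/k)^2.\tag{6}$$

### 3.3 The case $\delta\ge3$

Take $\mu=1/3$, and let $u$ be deficient. Since $a/2<s\le1/9$, we have $a+3x<1$. Therefore
$$a(1-a-2x)-x(1-3x)=z(1-a-3x)>0.$$
Together with (4), this gives $z(1-3x)<(1-t)\,a(2s-a)$. Hence
$$c_u=\frac{kz(1-3x)}3<k(1-t)\frac{a(2s-a)}3\le k(1-t)\Big(s-\frac a3\Big)^2,$$
where the last inequality amounts to $(s-2a/3)^2\ge0$. As $k\ge3$ and $s>a/3$, the payment (6) strictly exceeds $c_u$. This contradicts (5).

### 3.4 The case $d\ge16$

We use induction on the number of vertices. We first show that $x_v\le1/2$ for all $v$. This is clear unless $v$ is adjacent to a leaf. So let $u$ be a leaf whose neighbour $w$ has degree $\ell$.

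Suppose that $\ell<d$. Then $G'=G-u-w$ has average degree greater than $d$. The Schur complement in $A$ of the block on $\{u,w\}$ is exactly $A(G')$. So $A(G')$ is invertible, and its inverse is a principal submatrix of $A^{-1}$. In particular, $G'$ has no isolated vertices. Since degrees have not increased, $S(G')^{-1}$ is a principal submatrix of $S^{-1}$ multiplied on both sides by a diagonal contraction. Thus $g_L(G')\ge g_L(G)$. By induction $G'$ is $d$-regular, a contradiction.

Hence $\ell\ge d$. Inequality (2) at $u$ reads $1/\ell-\gamma\ge p_w/\ell$, so
$$x_w\le1-\gamma(\ell-1)\le1-(1-a)^2<1/2.$$

We may therefore take $\mu=1/2$. For a deficient vertex $u$ we have $z\le a-\gamma=a^2$, and so
$$\frac{1/2-x}{1-a-x}=\frac12+\frac z{2(1-a-x)}<\theta:=0.51.$$
By (3) and $x(2s-x)\le s^2$,
$$c_u\le\theta k(1-t)s^2.\tag{7}$$
Let $w$ be the partner of $u$. There are two cases.

*The vertex $w$ is deficient.* Then $u$ and $w$ are partners of each other and of no other vertex, and we pool their budgets. Since $(k+\ell)\sqrt s\ge2$,
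$$\omega(k)+\omega(\ell)=(k+\ell)(s+a^2)-4a\ge(k+\ell)(\sqrt s-a)^2.$$
For $s\in[a/2,a]$ we have $\sqrt s-a\ge3s/(4\sqrt a)$. This holds at both endpoints because $\sqrt a\le1/4$, and in between by concavity. So the pooled budget is at least
$$\tfrac{15}{16}\cdot\tfrac9{16}(k+\ell)s^2>\theta(k+\ell)s^2\ge c_u+c_w.$$

*The vertex $w$ is not deficient.* Then $u$ is nobody's partner, so it keeps its own budget and also receives (6). If $\ell\le d/4$, then $(1-a\ell)^2\ge9/16>\theta$, and (6) alone exceeds $c_u$.

Otherwise $k<2d/\ell<8\le d/2$. Put $h=1/\ell$. By (7), the cost minus the payment is at most
$$\frac{1-t}k\big(\theta h^2-(h-a)^2\big)\le\frac{\theta a^2}{(1-\theta)k}<\frac{2a^2}k.$$
The budget of $u$ is larger than this, since $\gamma\omega(k)\ge\gamma/(4k)\ge15a^2/(4k)$.

No budget has been used twice, so we again contradict (5). This proves Proposition 5 and Theorem 2. ∎

## 4. Proof of Theorem 3

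**Proposition 7.** *For all sufficiently large integers $d$, every connected graph with $\delta\ge d$ and $g_L^2>(d-2)/d^2$ is regular.*

To deduce Theorem 3, let such a graph be $k$-regular, with $k\ge d\ge6$. Then $g_A^2>k^2(d-2)/d^2\ge k-2$, so $G\in\mathcal P_{k-1}$ by (R). For $k\ge d\ge6$, the inequality $(k-1)/k^2>(d-2)/d^2$ holds exactly when $k\in\{d,d+1\}$. This gives both directions.

Suppose that Proposition 7 fails. Take a sequence of connected, bipartite, nonregular counterexamples with $d\to\infty$. All asymptotic estimates below are uniform over the vertices concerned. For vectors, $o(1)$ refers to the Euclidean norm.

### 4.1 Basic estimates

Let $P=D^{-1}A$ be the random walk matrix, so that $(S^k)_{uv}=\sqrt{d_u/d_v}\,P^k(u,v)$. Write $\mathbb E_{w\sim u}$ for the average over the neighbours of $u$. Put
$$j_u=d_u-d,\qquad\varepsilon_u=1-d/d_u.$$
Call $u$ *light* if $j_u=0$ and *heavy* otherwise. Heavy vertices have $\varepsilon_u\ge1/(d+1)$.

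The matrix $C=d^2S^2-(d-2)I$ is positive definite, is entrywise nonnegative, and commutes with $S$. With $e_u$ the standard basis vectors, define
$$\xi_u=C^{1/2}e_u,\qquad\eta_u=S\xi_u=\sum_{w\sim u}S_{uw}\xi_w.$$
Then $\langle\xi_u,\xi_v\rangle=C_{uv}$, and
$$0<|\xi_u|^2=2-d\,\mathbb E_{w\sim u}\varepsilon_w\le2,\tag{8}$$
$$C_{uv}=\frac d{\sqrt{d_ud_v}}\sum_{w\in N(u)\cap N(v)}(1-\varepsilon_w)\qquad(u\ne v).\tag{9}$$

The entries of $S$ and $S^2$ are at most $1/d$. Also $|(S^iC)_{uv}|=|\langle\xi_u,S^i\xi_v\rangle|\le2$ for $i\ge0$. The identity $d^2S^k=(d-2)S^{k-2}+S^{k-2}C$ therefore gives
$$(S^k)_{uv}\le3/d^2\qquad\text{if }k\in\{3,4\},\text{ or if }k=2\text{ and }u\ne v.\tag{10}$$

As in [5], testing $C$ on $\sqrt{d_u}\,e_u-\sqrt{d_v}\,e_v$, for $u\ne v$, gives
$$\sum_{w\in N(u)\triangle N(v)}\varepsilon_w<4-2\lambda_{uv}+\frac{2(j_u+j_v)}d.\tag{11}$$

Fix any threshold $\tau=\tau(d)$ with $d^{-1/2}\le\tau=o(1)$. Call $u$ *good* if $\varepsilon_u\le\tau$, and *bad* otherwise. Good vertices have degree $(1+o(1))d$. By (8) and Markov's inequality, for every vertex $u$ and every $k\ge1$,
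$$\sum_{w\text{ bad}}P^k(u,w)\le2/\sqrt d.\tag{12}$$

By (11), distinct good vertices have $\lambda_{uv}\le2$. Call them *twins* if $\lambda_{uv}=2$. Inequality (11) also gives:

**(T)** *If $u,v$ are twins, then at least one of them is heavy, and each has at most $2+3(j_u+j_v)$ heavy neighbours.*

Partition the good vertices into *classes*: two lie in the same class if they are joined by a walk of even length through good vertices.

### 4.2 The structure of a class

**Lemma 8.** *Every good vertex $u$ has $|\eta_u|=1+o(1)$. For each class $\Omega$ there is a unit vector $\zeta_\Omega$ such that $\langle\xi_u,\zeta_\Omega\rangle=1+o(1)$ for all $u\in\Omega$.*

*Proof. Step 1: near-integrality.* Let $l,l'$ be good vertices, possibly equal. Choose neighbours $u\sim l$ and $u'\sim l'$ independently and uniformly. With probability $1-o(1)$ they are distinct and good. On this event, the expected contribution of bad common neighbours to $C_{uu'}$ is at most
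$$(1+o(1))\,d^2\sum_{w\text{ bad}}(S^2)_{lw}(S^2)_{wl'}\le(3+o(1))\sum_{w\text{ bad}}P^2(l,w)=o(1),$$
by (10) and (12). Hence, with probability $1-o(1)$,
$$C_{uu'}=m(u,u')+o(1),\tag{13}$$
where $m(u,u')\in\{0,1,2\}$ is the number of good common neighbours.

*Step 2: concentration.* Take $l=l'$, so that $m(u,u')\ge1$. Suppose some two good neighbours of $l$ have $m=2$. Then $l$ has a twin, so by (T) it has $o(d)$ heavy neighbours. By (T) again, every such pair contains a heavy vertex. So in all cases $m=1$ with probability $1-o(1)$. As $0\le C_{uu'}\le2$, we get
$$\mathbb E(C_{uu'}-1)^2=o(1).$$

Let $\bar\xi=\mathbb E_{u\sim l}\xi_u$. Then $|\bar\xi|^2=\mathbb E\,C_{uu'}=1+o(1)$, and $\eta_l=\mathbb E_{u\sim l}\sqrt{d_l/d_u}\,\xi_u=\bar\xi+o(1)$. This proves the first assertion.

The covariance matrix of $\xi_u$ has squared Frobenius norm
$$\mathbb E\langle\xi_u-\bar\xi,\xi_{u'}-\bar\xi\rangle^2\le\mathbb E(C_{uu'}-1)^2=o(1),$$
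because removing row and column means is an orthogonal projection. Thus $\mathbb E_{u\sim l}\langle\xi_u-\eta_l,y\rangle^2=o(1)|y|^2$, uniformly in the vector $y$.

Return to arbitrary good $l,l'$, and apply this estimate first to $u$ and then to $u'$. For any matrix $Q$ with $\|Q\|\le1$, we obtain
$$\langle\xi_u,Q\xi_{u'}\rangle=\langle\eta_l,Q\eta_{l'}\rangle+o(1)\quad\text{with probability }1-o(1).\tag{14}$$
Take $Q=I$ and compare with (13). Since $\eta_l$ and $\eta_{l'}$ have norm $1+o(1)$,
$$\langle\eta_l,\eta_{l'}\rangle\text{ is within }o(1)\text{ of }0\text{ or }1,\text{ for all good }l,l'.\tag{15}$$

*Step 3: propagation.* Take $Q=S^2$ and $l=l'$ in (14). The left side is $\langle\eta_u,\eta_{u'}\rangle$, so by (15), $|S\eta_l|^2$ is within $o(1)$ of 0 or 1. But $\langle S\eta_l,\xi_l\rangle=|\eta_l|^2=1+o(1)$ and $|\xi_l|^2\le2$. Hence $|S\eta_l|=1+o(1)$, and
$$|\eta_l-S^2\eta_l|^2\le|\eta_l|^2-|S\eta_l|^2=o(1).$$

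Let $p$ be any good neighbour of $l$. By (9) and (12), $\langle\xi_p,\eta_l\rangle=\sum_uS_{lu}C_{pu}\ge1-o(1)$. Moreover,
$$\langle\eta_p,S\eta_l\rangle=\langle\xi_p,S^2\eta_l\rangle=\langle\xi_p,\eta_l\rangle+o(1).$$
Both $\eta_p$ and $S\eta_l$ have norm $1+o(1)$. Therefore
$$\langle\xi_p,\eta_l\rangle=1+o(1),\qquad\eta_p=S\eta_l+o(1).\tag{16}$$

So two good vertices with a good common neighbour have $\eta$-vectors at distance $o(1)$. By (15), the distance between the $\eta$-vectors of any two good vertices is either $o(1)$ or at least 1. Errors therefore do not accumulate along walks, and the $\eta$-vectors of a whole class are within $o(1)$ of each other.

Every vertex of $\Omega$ has a good neighbour, and all these neighbours lie in one class. Choose one of them, $l$, and set $\zeta_\Omega=\eta_l/|\eta_l|$. The second assertion follows from (16). ∎

Projecting $\sum_{u\in U}\xi_u$ onto $\zeta_\Omega$ shows that every subset $U$ of a class satisfies
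$$\sum_{u,u'\in U}C_{uu'}\ge(1-o(1))|U|^2.\tag{17}$$

### 4.3 Excluding large degrees

**Lemma 9.** $\Delta=(1+o(1))d$.

*Proof.* We first claim that, for any admissible $\tau$ and any constant $c>0$, only finitely many graphs in the sequence have a vertex $v$ such that
$$\varepsilon_v\ge c\qquad\text{and}\qquad d_v\le2d_w\ \text{ for every bad }w.\tag{18}$$
Suppose otherwise, and pass to a subsequence. Then $v$ is bad. For a set $L$ of good neighbours of $v$, put
$$\alpha(L)=\frac{|L|}{d_v},\qquad q(L)=\frac1{d\,d_v}\sum_\Omega|L\cap\Omega|^2.$$
We show that
$$q(L)\ge\tfrac12\alpha(L)^2-o(1).\tag{19}$$

Let $\psi=\sum_{u\in L}S_{vu}\eta_u$. For $u\in L$ we have $S_{vu}^2=(1+o(1))/(d\,d_v)$ and
$$\langle\xi_v,\eta_u\rangle=\sum_{l\sim u}S_{ul}C_{vl}\ge d^2S_{vu}\sum_{l\sim u,\ l\text{ good}}S_{ul}^2=(1-o(1))\,d\,S_{vu}.$$
Thus $\langle\xi_v,\psi\rangle\ge(1-o(1))\alpha(L)$. By (8), $|\psi|^2\ge\alpha(L)^2/2-o(1)$.

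Now expand $|\psi|^2=\sum_{u,u'\in L}S_{vu}S_{vu'}\langle\eta_u,\eta_{u'}\rangle$. Pairs in the same class contribute at most $(1+o(1))q(L)$. For other pairs, use $\langle\eta_u,\eta_{u'}\rangle=(SCS)_{uu'}\le d^2(S^4)_{uu'}$. Every walk of length four between different classes has a bad interior vertex. So these pairs contribute at most
$$d^2\sum_{k=2}^4\ \sum_{w\text{ bad}}(S^k)_{vw}(S^{6-k})_{wv}.$$
The terms with $w=v$ total $O(1/d)$, by (10) and $(S^2)_{vv}\le1/d$. For bad $w\ne v$, (18) gives $(S^k)_{vw}\le\sqrt2\,P^k(v,w)$, so the remaining terms total $o(1)$ by (10) and (12). This proves (19).

First let $L$ be the set of light neighbours of $v$. By (T), two vertices of $L$ have no common neighbour except $v$, so their entry in $C$ is $1-\varepsilon_v\le1-c$. For $U=L\cap\Omega$, (17) gives
$$(1-o(1))|U|^2\le2|U|+(1-c)|U|^2.$$
Hence $|U|=O(1)$ and $q(L)=O(1/d)$. By (19), $\alpha(L)=o(1)$. So almost all neighbours of $v$ are heavy, and (8) yields
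$$|\xi_v|^2\le1+o(1).$$

Next let $L$ be the set of all good neighbours of $v$. Then $\alpha(L)=1-o(1)$, so $q(L)\ge1/2-o(1)$. Within classes we use (17). Between classes we use $C_{uu'}\ge(1-o(1))(1-\varepsilon_v)$, which follows from (9). Since $1-\varepsilon_v=d/d_v$,
$$\begin{aligned}|\eta_v|^2&\ge\frac{1-o(1)}{d\,d_v}\Big((1-\varepsilon_v)|L|^2+\varepsilon_v\sum_\Omega|L\cap\Omega|^2\Big)\\&=(1-o(1))\big(\alpha(L)^2+\varepsilon_vq(L)\big)\ge1+\frac c2-o(1).\end{aligned}$$
This contradicts $|\eta_v|=|S\xi_v|\le|\xi_v|$ and proves the claim.

Apply the claim with $\tau=d^{-1/2}$. Every vertex of degree at most $2d$ satisfies the second condition in (18), so
$$\tau_1:=\max\{\varepsilon_v:d_v\le2d\}=o(1).$$
Now take $\tau=\max(d^{-1/2},\tau_1)$. Every bad vertex then has degree greater than $2d$, and a bad vertex of least degree would satisfy (18) with $c=1/2$. So for large $d$ all vertices are good. ∎

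### 4.4 Exact regularity

Keep this last choice of $\tau$. The classes are now the two sides of $G$, each of size $n$, say. Let $b=\Delta-d$. Then $b\ge1$ because $G$ is not regular, and $b=o(d)$ by Lemma 9.

For $u$ on a side $\Omega$, put $y_u=\xi_u-\zeta_\Omega$. By (8), (9) and Lemma 8,
$$|y_u|^2\le1+o(1),\qquad\langle y_u,y_v\rangle=\lambda_{uv}-1+o(1)\quad(u\ne v\text{ in }\Omega).$$
So $\lambda_{uv}=2$ forces $y_v=y_u+o(1)$, and $\lambda_{uv}=0$ forces $y_v=-y_u+o(1)$. In both cases the two vectors have norm $1+o(1)$. Consequently, for distinct $u,v,v'$ on one side:

* **(i)** if $v$ and $v'$ are twins of $u$, they are twins of each other;
* **(ii)** if $\lambda_{uv}=\lambda_{uv'}=0$, then $v$ and $v'$ are twins.

Every vertex $u$ has $O(b^2)$ twins. To see this, suppose that $u$ has a twin. By (T), it has $H=O(b)$ heavy neighbours. Each twin $v$ of $u$ determines the twin pair $N(u)\cap N(v)$. Different twins determine different pairs, since no two vertices have three common neighbours. By (T) and (i), each twin pair contains a heavy vertex, and each vertex has at most one light twin. So $N(u)$ contains at most $\binom H2+H=O(b^2)$ twin pairs.

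Together with (ii), this shows that $\lambda_{uv}=1$ for all but $O(b^2)$ vertices $v$ on the side of $u$. Let $j$ be the vector $(j_u)$. Counting paths of length two from $u$ gives
$$(d+j_u)\big(d-1+(Pj)_u\big)=\sum_{v\ne u}\lambda_{uv}=n-1+O(b^2).$$
Hence $n=(1+o(1))d^2$. Moreover, $j+Pj$ is a constant vector up to an entrywise error $O(b^2/d)=o(b)$. Applying $P$ and subtracting gives
$$(P^2j)_u=j_u+o(b).$$

On the other hand, $P^2(u,v)=(1+o(1))/n$ for all but $o(n)$ vertices $v$ on the side of $u$. Since $0\le j_v\le b$, it follows that $(P^2j)_u=\bar j+o(b)$, where $\bar j=|E|/n-d$ is the average of $j$ on either side.

Thus $j_u=\bar j+o(b)$ for every $u$. As $\max_uj_u=b$, we get $j_u=(1-o(1))b$ for every $u$.

Finally, (8) provides a vertex with $\varepsilon_u<2/d$, and hence with $j_u\le2$. So $b$ is bounded, and integrality gives $j_u=b$ for all $u$ once $d$ is large. Then $G$ is regular, a contradiction. This proves Proposition 7 and Theorem 3. ∎
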